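\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem_no_number}{Theorem}

\begin{document}

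\title[Convergence of positive semigroups: an elementary proof]
{Convergence of positive operator semigroups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Gerlach and Gl\"uck on the strong
convergence of positive semigroup representations that contain or dominate
AM-compact operators. Both are obtained in their original generality. The proof
uses neither the Jacobs--de Leeuw--Glicksberg decomposition, nor the structure
of atomic Banach lattices, nor the lattice theory of AM-compact operators.
Instead, a parity argument shows that every entire orbit below the given fixed
point is constant.
\end{abstract}

\maketitle

\section{Introduction}

Positivity severely limits the ways in which a bounded operator semigroup can
fail to converge. In discrete time the powers of a permutation matrix may
oscillate forever. In continuous time, a strictly positive equilibrium and a
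mild smoothing property already exclude all oscillation. The purpose of this
article is to explain this fact with elementary tools.

\subsection*{Semigroups of kernel operators}
The prototype is a theorem of Greiner \cite[Kor~3.11]{greiner} on positive
contractive $C_0$-semigroups on $L^p$ that contain a kernel operator. Pich\'or
and Rudnicki \cite[Thm~1]{pichor} and Gerlach \cite[Thm~4.2]{gerlach} treated
irreducible semigroups that only dominate such an operator. Gerlach and Gl\"uck
then showed that time continuity is irrelevant and that it is enough to work
with \emph{AM-compact} operators, those under which every order interval has
relatively compact image. Their two main results
\cite[Thms~3.5 and~3.9]{GG} can be stated together.

\begin{theorem_no_number}
Suppose that the commutative semigroup $S$ generates a divisible group, and
that $\cT=(T_t)_{t\in S}$ is a bounded positive representation on a Banach
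lattice $E$ with a quasi-interior fixed point. Each of the following
conditions makes $\cT$ strongly convergent.
\begin{enumerate}[\upshape (I)]
\item One of the operators $T_s$ is AM-compact.
\item The norm of $E$ is order continuous, all super fixed points of $\cT$ are
fixed, and each fixed point $x>0$ satisfies $Kx>0$ for some $s\in S$ and some
AM-compact operator $K$ with $0\le K\le T_s$.
\end{enumerate}
\end{theorem_no_number}

\subsection*{Contributions of this article}
What is new here is the proof. The argument in \cite{GG} rests on three
substantial results, and we dispense with all of them:
\begin{enumerate}[\upshape (1)]
\item the splitting theorem of Jacobs, de Leeuw and Glicksberg;
\item the theorem that a Banach lattice with compact order intervals is
atomic, and the series expansion in such a lattice;
\item in case (II), the theorem that the regular AM-compact operators form a
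band.
\end{enumerate}

In place of (1) we consider entire orbits, that is, orbits defined on the whole
group generated by $S$. The group acts on them by translation, so invertibility
needs no proof. No projection is constructed and the space is not decomposed.

In place of (2) we use one inequality (Lemma~\ref{lem:parity}). It implies that
a lattice isomorphism which fixes $y$ and is uniformly close to the identity on
$[0,y]$ has all its powers close to the identity. By compactness and the
pigeonhole principle, every element of a divisible group has a root which acts
in this way. Hence the group acts trivially.

In place of (3) we take the least vector that bounds the non-compactness of the
sets $T_t[0,y]$ and show that it is zero (Lemma~\ref{lem:domination}). This
requires no lattice operations on operators.

Apart from basic vector lattice calculus, the proof uses only an ultrafilter
and the theorems of Arzel\`a--Ascoli and Krein--Milman.

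\subsection*{How the article is organised}
Section~\ref{sec:groups} deals with group representations. Cases (I) and (II)
are proved in Section~\ref{sec:convergence}, as
Theorems~\ref{thm:contain} and~\ref{thm:dominate}.
Section~\ref{sec:one-parameter} records the classical special case of
$L^p$-spaces.

\subsection*{Related results and further literature}
The closest works, after \cite{GG} itself, are \cite{GGnote} and \cite{GH}. The
note \cite{GGnote} streamlines the argument for contractive $C_0$-semigroups on
$L^p$; it uses (1), (2) and time continuity. Gl\"uck and Haase \cite{GH} apply
the splitting theorem to a ``semigroup at infinity'' and then analyse compact
groups on atomic Banach lattices, so they also use (1) and (2). They obtain
further results, under weaker assumptions on $S$ and without a fixed point,
which we do not address.

Several ideas below are borrowed. The plan of isolating a group action with
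compact order intervals and then invoking divisibility is due to \cite{GG}, as
is the way in which the hypotheses of (II) are used at the end of
Lemma~\ref{lem:domination}; compare \cite[Lem~3.10]{GG}. Deriving (I) and (II)
from a single compactness condition is an idea of \cite{GH}, whose
quasi-compactness relative to the principal ideal of $y$ implies the condition
in Definition~\ref{def:compact}. Entire orbits are standard in the theory of
attractors \cite{hale}, and their lattice structure is modelled on that of the
bounded space-time harmonic functions of a Markov chain (see for instance
\cite{derriennic}). Lemma~\ref{lem:parity} adapts a familiar device of ergodic
theory, the use of alternate levels of a Kakutani tower. It is akin to Halmos'
comparison of the two uniform metrics for measure preserving transformations
\cite{halmos}. Measuring non-compactness modulo order intervals is reminiscent
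of \cite{pagter}.

\subsection*{Preliminaries}
All vector lattices are real. A vector $y\ge0$ in a Banach lattice $E$ is
\emph{quasi-interior} if the order interval $[0,y]$ spans a dense subspace. If
the norm is order continuous, then every downward directed subset of $E_+$,
viewed as a net, converges in norm to its infimum \cite[Sec~2.4]{meyer}.

Let $y\ge 0$ be an element of a vector lattice. A \emph{component} of $y$ is a
vector $p$ with $p\wedge(y-p)=0$. Under the lattice operations the components
form a Boolean algebra with complement $y-p$ \cite[Sec~1.4]{AB}. The Boolean
difference is $p\setminus p'=p-p\wedge p'=(p-p')^+$, and the supremum of
finitely many disjoint components is their sum. Every extreme point $x$ of
$[0,y]$ is a component, because both vectors $x\pm\bigl(x\wedge(y-x)\bigr)$ lie
in $[0,y]$.

A commutative semigroup $(S,+)$ \emph{generates} the commutative group $G$ if
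it is a subsemigroup of $G$ and $G=S-S$. The group is \emph{divisible} if
$nG=G$ for all $n\in\N$. We direct $S$ by declaring $s\le t$ if $t=s$ or
$t\in s+S$. For all $g\in G$ and $s\in S$ we have
\begin{equation}\label{eq:eventually}
g+t\in s+S\qquad\text{for all sufficiently large } t\in S;
\end{equation}
indeed, if $g-s=a-b$ with $a,b\in S$, then every $t\ge b$ will do.

A \emph{representation} of $S$ on $E$ is a family $\cT=(T_t)_{t\in S}$ of
bounded operators with $T_{s+t}=T_sT_t$. It is \emph{positive} if each $T_t$
is, \emph{bounded} if $\sup_t\norm{T_t}<\infty$, and \emph{strongly convergent}
if the net $(T_tx)_{t\in S}$ converges for each $x\in E$. We call $x$ a
\emph{fixed point} if $T_tx=x$ for all $t$, and a \emph{super fixed point} if
$T_tx\ge x\ge0$ for all $t$. The notation $x>0$ means $x\ge 0$ and $x\ne0$.

\section{Group Representations on Compact Order Intervals}\label{sec:groups}

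We begin with an inequality that compares $n$ steps of a lattice isomorphism
with a single step. To picture it, let $U$ be composition with a bijection and
let $p$ be the indicator function of a set. Then $e$ marks the points of the
set that first leave it after an odd number of steps, at most $n$. Each step
changes this parity.

\begin{lemma}\label{lem:parity}
Let $U$ be a lattice isomorphism of a vector lattice $X$ which fixes
$y\in X_+$. For every component $p$ of $y$ and every $n\in\N$ there is
$e\in[0,y]$ such that
\[
(p-U^np)^+\le\abs{Ue-e}.
\]
\end{lemma}

\begin{proof}
The map $U$ is an automorphism of the Boolean algebra of components of $y$. Put
\[
m_k=p\wedge Up\wedge\dots\wedge U^kp\quad(k\ge0),\qquad
d_k=m_{k-1}\setminus U^kp=m_{k-1}-m_k\quad(k\ge1).
\]
The $d_k$ are pairwise disjoint components below $p$, and $m_k\le Um_{k-1}$
gives $d_{k+1}\le Ud_k$. Let $e$ and $e'$ be the sums of the $d_k$ over the odd
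and the even $k\le n$, respectively. Then
\[
e'\le Ue\qquad\text{and}\qquad e\le d_1+Ue'.
\]
Now $Ue$ is disjoint from $Ue'$. It is also disjoint from
$d_1=p\setminus Up$, since $Ue\le Up$. Therefore $e\wedge Ue=0$, and
\[
(p-U^np)^+\le p-m_n=e+e'\le e+Ue=\abs{Ue-e}.\qedhere
\]
\end{proof}

The following theorem takes over the role of \cite[Thm~2.2]{GG}.

\begin{theorem}\label{thm:group}
Let $X$ be a normed vector lattice and let $y\in X_+$ be such that $[0,y]$ is
compact. Let $(U_g)_{g\in G}$ be a representation of a divisible commutative
group by isometric lattice isomorphisms of $X$ which fix $y$. Then every $U_g$
is the identity on $[0,y]$.
\end{theorem}

\begin{proof}
Fix $r\in G$ and $\eps>0$. The $U_g$ map the compact set $[0,y]$ isometrically
to itself. By the Arzel\`a--Ascoli theorem there is thus a number $N$ such
that, among any $N+1$ of them, two differ by at most $\eps$ uniformly on
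$[0,y]$. Choose $h\in G$ with $N!\,h=r$, and then $0\le i<j\le N$ such that
$U_{ih}$ and $U_{jh}$ form such a pair. With $q=(j-i)h$ and $n=N!/(j-i)$ we
obtain
\[
U_r=U_q^n\qquad\text{and}\qquad\norm{U_qx-x}\le\eps\quad\text{for all }x\in[0,y].
\]
Lemma~\ref{lem:parity}, applied to $U_q$, yields $\norm{(p-U_rp)^+}\le\eps$ for
every component $p$ of $y$. As $\eps$ was arbitrary, $p\le U_rp$. The same
holds for $-r$, so $U_rp=p$. Thus $U_r$ fixes the extreme points of $[0,y]$,
and by the Krein--Milman theorem it fixes all points of $[0,y]$.
\end{proof}

\begin{example}
Divisibility cannot be omitted, as $\Z$ acts on $\R^2$ by exchanging the
coordinates. Compactness cannot be omitted either, as $\R$ acts by rotations on
$L^1$ of the circle. In both cases $y$ is the constant function $1$.
\end{example}

\section{Convergence of Positive Semigroup Representations}
\label{sec:convergence}

Throughout this section, $S$ is a commutative semigroup generating a divisible
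group $G$, and $\cT=(T_t)_{t\in S}$ is a bounded positive representation on a
Banach lattice $E$ with a quasi-interior fixed point $y$. In particular, each
$T_t$ leaves $[0,y]$ invariant. Passing to the equivalent lattice norm
$x\mapsto\max\{\norm{x},\,\sup_t\norm{T_t\abs{x}}\}$, which affects no
hypothesis or conclusion, we assume that every $T_t$ is a contraction.

\begin{definition}\label{def:compact}
We call $\cT$ \emph{asymptotically compact on $[0,y]$} if for every $\eps>0$
there is $s\in S$ such that $T_s[0,y]$ is a finite union of sets of diameter at
most $\eps$.
\end{definition}

An \emph{entire orbit} is a map $u\colon G\to E$ with $T_tu(g)=u(g+t)$ for all
$g\in G$ and $t\in S$. Let $X$ be the vector space of entire orbits with values
in $[-cy,cy]$ for some $c>0$. We give it the pointwise order and the norm
$\norm{u}=\sup_g\norm{u(g)}$, and we write $\by\in X$ for the constant orbit
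with value $y$. The sets $s+S$, $s\in S$, have the finite intersection
property, so we may fix an ultrafilter $\cU$ on $S$ that contains all of them.

\begin{proposition}\label{prop:orbits}
Suppose that $\cT$ is asymptotically compact on $[0,y]$.
\begin{enumerate}[\upshape (a)]
\item If $c>0$ and $(x_t)_{t\in S}$ is a family in $[0,cy]$, then
$v(g)=\lim_{t\to\cU}T_{g+t}x_t$ exists for each $g\in G$ and defines an element
$v\in[0,c\by]$ of $X$.
\item The space $X$ is a normed vector lattice.
\item The order interval $[0,\by]$ of $X$ is compact.
\item Every $u\in[0,\by]$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $c=1$. Given $\eps>0$, choose $s$ as in
Definition~\ref{def:compact}. By \eqref{eq:eventually}, the vector $T_{g+t}x_t$
is defined and lies in $T_s[0,y]$ for all large $t$. Since $\cU$ is an
ultrafilter, it lies in one fixed set of diameter at most $\eps$ for all $t$ in
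some member of $\cU$. So the family is Cauchy along $\cU$ and has a limit
$v(g)\in[0,y]$. Continuity of $T_r$ gives $T_rv(g)=v(g+r)$ for $r\in S$.

(b) Let $u\in X$ and apply (a) to $x_t=\abs{u(-t)}$. If $w\in X$ and
$w\ge\pm u$, then for all large $t$
\[
\pm u(g)\le T_{g+t}\abs{u(-t)}\le T_{g+t}w(-t)=w(g),
\]
where the first inequality does not depend on $w$. Hence $v$ is the supremum of
$u$ and $-u$ in $X$, and $X$ is a vector lattice. From $\abs{u(g)}\le v(g)$ and
contractivity we get $\norm{v}=\norm{u}$. As the norm is monotone on $X_+$, it
is a lattice norm.

(c) The set $[0,\by]$ is closed in $\ell^\infty(G;E)$ and hence complete. Let
$\eps>0$ and let $T_s[0,y]$ be the union of $N$ sets of diameter at most
$\eps$. Suppose that $u_0,\dots,u_N\in[0,\by]$ have mutual distances greater
than $\eps$, and pick $g_{ij}\in G$ with
$\norm{u_i(g_{ij})-u_j(g_{ij})}>\eps$ for $i<j$. By \eqref{eq:eventually} there
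is $t\in S$ with $g_{ij}+t\in S$ for all $i<j$. Since $T_{g_{ij}+t}$ is a
contraction, the $N+1$ vectors $u_i(-t)$ have mutual distances greater than
$\eps$. This is impossible, because $u_i(-t)=T_su_i(-t-s)\in T_s[0,y]$. Thus
$[0,\by]$ is totally bounded.

(d) The translations $(U_hu)(g)=u(g+h)$, $h\in G$, form a group of positive
linear isometries of $X$. They are therefore lattice isomorphisms, and they fix
$\by$. By Theorem~\ref{thm:group} they fix every $u\in[0,\by]$.
\end{proof}

\begin{theorem}\label{thm:abstract}
If $\cT$ is asymptotically compact on $[0,y]$, then $\cT$ is strongly
convergent.
\end{theorem}

\begin{proof}
Let $x\in[0,y]$ and apply Proposition~\ref{prop:orbits}(a) with $x_t=x$. The
resulting entire orbit $v$ is constant by part (d), so
$v(0)=\lim_{t\to\cU}T_tx$ is a fixed point. The net
$(\norm{T_tx-v(0)})_{t\in S}$ is then decreasing with infimum $0$, which means
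that $T_tx\to v(0)$. Since $[0,y]$ spans a dense subspace and $\cT$ is bounded,
all orbits converge.
\end{proof}

Case (I) of the theorem in the introduction is now immediate.

\begin{theorem}\label{thm:contain}
If $T_s$ is AM-compact for some $s\in S$, then $\cT$ is strongly convergent.
\end{theorem}

\begin{proof}
The set $T_s[0,y]$ is totally bounded, so Theorem~\ref{thm:abstract} applies.
\end{proof}

We turn to case (II).

\begin{theorem}\label{thm:dominate}
Suppose that $E$ has order continuous norm and that
\begin{enumerate}[\upshape (a)]
\item all super fixed points of $\cT$ are fixed;
\item each fixed point $x>0$ satisfies $Kx>0$ for some $s\in S$ and some
AM-compact operator $K$ with $0\le K\le T_s$.
\end{enumerate}
Then $\cT$ is strongly convergent.
\end{theorem}

Only the compactness condition remains to be checked.

\begin{lemma}\label{lem:domination}
In the situation of Theorem~\ref{thm:dominate}, $\cT$ is asymptotically compact
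on $[0,y]$.
\end{lemma}

\begin{proof}
For $z\in E_+$ and $\eps>0$, call a set $D\subseteq E$ \emph{$(z,\eps)$-small}
if
\[
\norm{(\abs{a-b}-z)^+}\le\eps\qquad\text{for all }a,b\in D.
\]
Let $Z$ be the set of all $z\in E_+$ such that, for every $\eps>0$, some
$T_t[0,y]$ is a finite union of $(z,\eps)$-small sets. We have to show that
$0\in Z$.

Clearly $y\in Z$. The set $Z$ is closed, since a $(z,\eps)$-small set is
$(z',\eps+\norm{z-z'})$-small. It is also stable under finite infima: we have
$T_{t+t'}[0,y]\subseteq T_t[0,y]\cap T_{t'}[0,y]$, and the identity
$(f-z\wedge z')^+=(f-z)^+\vee(f-z')^+$ shows that a $(z,\eps)$-small set and a
$(z',\eps)$-small set have $(z\wedge z',2\eps)$-small intersection. By order
continuity of the norm, $Z$ therefore has a least element $z$.

Let $K$ be AM-compact with $0\le K\le T_s$, and let $R=T_s-K$, a positive
contraction. Given $\eps>0$, write some $T_t[0,y]$ as a finite union of
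$(z,\eps)$-small sets $D$. As $K[0,y]$ is totally bounded, we can subdivide
them so that each $KD$ has diameter at most $\eps$. For $a,b\in D$,
\[
\abs{T_sa-T_sb}\le R\abs{a-b}+\abs{Ka-Kb}
\le Rz+R(\abs{a-b}-z)^++\abs{Ka-Kb}.
\]
So the sets $T_sD$, whose union is $T_{s+t}[0,y]$, are $(Rz,2\eps)$-small.
Hence $Rz\in Z$, and minimality gives
\begin{equation}\label{eq:minimal}
z\le T_sz-Kz.
\end{equation}
Taking $K=0$ and arbitrary $s$, we see that $z$ is a super fixed point. By (a)
it is fixed. Now \eqref{eq:minimal} says that $Kz=0$ for every AM-compact $K$
with $0\le K\le T_s$ and every $s\in S$, and (b) forces $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominate}]
Combine Lemma~\ref{lem:domination} and Theorem~\ref{thm:abstract}.
\end{proof}

\section{Convergence of One-Parameter Semigroups}\label{sec:one-parameter}

The semigroup $(0,\infty)$ generates the divisible group $\R$. We thus recover
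the two theorems discussed in \cite{GGnote}, without continuity in time, as was
first done in \cite{GG}.

\begin{corollary}
Let $(\Omega,\mu)$ be $\sigma$-finite, let $1\le p<\infty$, and let
$(T_t)_{t\in(0,\infty)}$ be a bounded positive semigroup on $L^p(\Omega,\mu)$
which fixes a function that is strictly positive almost everywhere. Then $T_t$
converges strongly as $t\to\infty$ in each of the following cases.
\begin{enumerate}[\upshape (a)]
\item Some $T_s$ is an integral operator.
\item All $T_t$ are contractions, and for each fixed point $x>0$ some $T_s$
dominates a positive integral operator $K$ with $Kx\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The given fixed point is quasi-interior, and positive integral operators on
$L^p$ are AM-compact; see \cite[Prop~IV.9.8]{schaefer} and
\cite[Cor~3.7.3]{meyer}. So (a) is covered by Theorem~\ref{thm:contain}. The
$L^p$-norm is order continuous, and $0\le x\le T_tx$ together with
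$\norm{T_tx}_p\le\norm{x}_p$ implies $T_tx=x$. So (b) is covered by
Theorem~\ref{thm:dominate}.
\end{proof}

\end{document}
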